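\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathscr{F}}
\newcommand{\oo}{\mathscr{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\corr}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\ord}{ord}
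\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}

\title[Invariance of quantum rings]{Invariance of quantum rings\\ under ordinary flops: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a series of three papers, Lee, Lin, Qu and Wang proved that the big quantum ring, the relative invariants and the ancestors in genus zero are invariant under an ordinary flop, after analytic continuation. We give a short proof which is independent of all three papers. It uses no degeneration to local models and no splitting of bundles. The two sides of the flop are fixed divisors of a $\cc^*$ action on one orbifold, and the analytic continuation comes from a single residue computation.
\end{abstract}

\maketitle

\small
\setcounter{tocdepth}{1}
\tableofcontents
\normalsize

\setcounter{section}{-1}

\section{Introduction}

The invariance of quantum rings under ordinary flops is one of the main known cases of the Crepant Transformation Conjecture. It was established for simple flops in \cite{LLW}, and over an arbitrary smooth base in the three papers \cite{LLW1, LLW2, LLQW}. Here we prove the general theorem directly, without using any result of those papers.

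\subsection{Main results}

Let $X \dashrightarrow X'$ be an ordinary $\bp^r$ flop of smooth complex projective varieties. Its exceptional loci $Z \subset X$ and $Z' \subset X'$ are $\bp^r$ bundles over a smooth base $S$. Let $\ell$ and $\ell'$ be the classes of lines in their fibers, and let $\T: H^*(X) \to H^*(X')$ be the map induced by the graph closure.

We call a smooth divisor $D \subset X$ \emph{adapted} if $D \cdot \ell = 0$ and $D$ is transverse to $Z$. It may be disconnected, or disjoint from $Z$. Its proper transform $D'$ is smooth, and we write $\T$ also for the graph correspondence $H^*(D) \to H^*(D')$. All Gromov--Witten invariants in this paper have genus zero.

\begin{thm} \label{t:main}
For every ordinary flop, $\T$ is an isomorphism of big quantum rings after analytic continuation in the Novikov variable $y$ of $\ell$. More precisely, for $n \ge 3$ and $\beta \in H_2(X, \zz)$, the series
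\[
\sum_{k \in \zz} \langle \gamma_1, \dots, \gamma_n \rangle^X_{\beta + k\ell}\, y^k
\quad\text{and}\quad
\sum_{k \in \zz} \langle \T\gamma_1, \dots, \T\gamma_n \rangle^{X'}_{\T\beta - k\ell'}\, y^k
\]
are the expansions at $y = 0$ and $y = \infty$ of one rational function, which is regular away from $0$, $\infty$ and $(-1)^{r+1}$.

The same is true for ancestors. For every adapted divisor $D$, it is also true for the relative primary and ancestor invariants of $(X, D)$ and $(X', D')$, with arbitrary contact orders and $n \ge 3$ marked points in total.
\end{thm}

This contains the main theorem of \cite{LLQW}. The pairs considered there consist of a local model over $S$ and the preimage of a smooth divisor in $S$, which is adapted.

\subsection{Outline of the strategy}

The original proof is a chain of reductions. In \cite{LLW1}, the defect of the cup product and its quantum correction are computed, and $X$ is degenerated to a local model. In \cite{LLW2}, split local models are treated by Brown's mirror theorem \cite{Br} and a Picard--Fuchs system. In \cite{LLQW}, the bundles are split by blowing up $S$, and the degeneration formula is inverted through an induction on absolute, relative and rubber invariants. Later results on non-split bundles \cite{Fan, IK, Ko} offer other ways to deal with the splitting, but they do not address the reduction to local models or the relative invariants.

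We work with $X$ and $X'$ themselves, in three steps.
\begin{itemize}
\item[(i)] {\it There is an orbifold $W$ with a $\cc^*$ action whose fixed components are $X$, $X'$ and a gerbe over $S$. The classes $\gamma$ and $\T\gamma$ are restrictions of one class $\hat\gamma$ on $W$.}
\item[(ii)] {\it Restrict the equivariant fundamental solution of $W$ to $X$ and expand it in falling factorials. The coefficients give the fundamental solution of $X$, up to a change of frame and of coordinates. The same holds for $X'$.}
\item[(iii)] {\it The Poincar\'e pairings of the resulting series on $X$ and on $X'$ are analytic continuations of each other.}
\end{itemize}
A linear recursion then removes the changes of frame and coordinates. The argument applies equally to root stacks, which gives the relative statement.

The tools are virtual localization, Givental's cone, quantum Riemann--Roch for one line bundle, and the comparison of relative and root stack invariants. None of them concerns flops.

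\begin{remark}
Several of the ideas come from earlier work. The space $W$ is a stack version of a construction of Reid and Thaddeus \cite{Th}. The degree bound on $\hat\gamma$ in Lemma~\ref{l:lift} is a cohomological analogue of the windows in \cite{Se}.

Step (ii) is a form of Iritani's theorem on the Fourier transform at a fixed divisor \cite[Theorem~1.13]{Ir2}, which builds on \cite{Te, IK}. We prove what we need, replacing stationary phase by an elementary identity. With Iritani's method, Gu, Yu and Yu \cite{GYY} treat those flops which are simple GIT wall-crossings, and obtain an isomorphism of quantum $D$-modules up to a formal change of variables. Theirs is the work closest to ours.

The localization in step (iii) is the one used for shift operators \cite{Ir1}. Gonz\'alez and Woodward \cite{GW} observed that a crepant wall-crossing term is a distribution which vanishes almost everywhere. The final recursion is a Birkhoff factorization, as in \cite{LLW2}.

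What we add is a way to combine these ideas which covers every ordinary flop and every adapted pair, and which shows that the isomorphism is $\T$ itself, with no change of variables.
\end{remark}

\subsection{Outline of the contents}

Section~\ref{s:1} fixes notations and states the results we quote. Steps (i), (ii) and (iii) occupy Sections~\ref{s:2}, \ref{s:3} and \ref{s:4}. Section~\ref{s:5} concludes the proof.

\section{Notations and basic facts} \label{s:1}

In this section we describe the flop locally, define $\T$-invariance, and recall some general facts. Cohomology has rational coefficients, and degrees are complex degrees. Odd classes are allowed, with odd coordinates and the usual signs. A line bundle and its first Chern class are denoted by the same letter.

\subsection{Ordinary flops} \label{s:flop}

Let $\pi: X \to \bar X$ and $\pi': X' \to \bar X$ be the flopping contractions, with $\bar X$ normal and projective. They contract $Z = \bp_S(F)$ and $Z' = \bp_S(F')$ to the smooth connected variety $S \subset \bar X$. Here $F$ and $F'$ have rank $r + 1 \ge 2$, and $N_{Z/X} = F' \otimes \oo(-1)$. If $\phi: Y \to X$ and $\phi': Y \to X'$ denote the common blow-up along $Z$ and $Z'$, then $\T = \phi'_* \phi^*$.

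We only use the local form of the flop. Over a small analytic neighborhood in $\bar X$ of a point of $S$, it is the restriction of
\begin{equation} \label{e:local}
\big(\{u \ne 0\}/\cc^*\big) \times \cc^{\dim S} \dashrightarrow \big(\{v \ne 0\}/\cc^*\big) \times \cc^{\dim S},
\end{equation}
where $\cc^*$ acts on $(u, v) \in \cc^{r+1} \times \cc^{r+1}$ with weights $(1, -1)$. Indeed, the conormal bundle $N^\vee$ in $X$ of a fiber of $Z \to S$ is a sum of copies of $\oo$ and $\oo(1)$. Thus $(\operatorname{Sym}^k N^\vee)(j)$ has no higher cohomology for $j \ge -1$. By the theorem on formal functions, line bundles near the fiber are classified by their degree, and $u$, $v$ extend to sections of $\oo(1)$, $\oo(-1)$. Together with arbitrary extensions of local coordinates on $S$, they give \eqref{e:local}.

In particular $K_X$ descends to $\bar X$, and an adapted divisor $D$ is the pullback of a Cartier divisor $\bar D \subset \bar X$. Near a point of $\bar D \cap S$, an equation of $\bar D$ can be taken as one of the coordinates on $\cc^{\dim S}$. Hence $D \dashrightarrow D'$ also has the local form \eqref{e:local}.

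\subsection{Definition of $\T$-invariance}

Fix a line bundle $L$ on $X$ with $d := L \cdot \ell > 0$, and let $L'$ be its proper transform on $X'$. For a curve class $\beta$ on a space over $\bar X$, let $\bar\beta \in H_2(\bar X, \zz)$ be its image. The kernel of $\beta \mapsto \bar\beta$ on $H_2(X, \zz)$ is $\zz\ell$. So nothing is lost by writing the Novikov variables of $X$ and $X'$ as
\begin{equation} \label{e:nov}
Q^{\bar\beta} q^{L \cdot \beta} \quad\text{and}\quad Q^{\bar\beta'} q^{L' \cdot \beta'}.
\end{equation}
They agree when $\beta' = \T\beta$, since $\phi'^*L' - \phi^*L$ is exceptional. The variable of Theorem~\ref{t:main} is $y = q^d$.

For fixed $\bar\beta$, a generating function on $X$ lies in $\qq(\!(q)\!)$, and one on $X'$ lies in $\qq(\!(q^{-1})\!)$. Expansion at $0$ and at $\infty$ gives an inclusion of rings
\[
\cR := \qq\big[q^{\pm 1}, (1 + (-1)^r q^d)^{-1}\big] \ \subset\ \cK := \qq(\!(q)\!) \times \qq(\!(q^{-1})\!).
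\]

\begin{defn}
A pair $(g, g') \in \cK$ is \emph{$\T$-invariant} if it lies in $\cR$. A series or matrix over $\cK$ is $\T$-invariant if all its coefficients are.
\end{defn}

\begin{lemma} \label{l:quasi}
Let $(g, g') \in \cK$ and write $g - g' = \sum_{k \in \zz} \varepsilon_k q^{-k}$. Suppose that for each $k_0$ the function $j \mapsto (-1)^{(r+1)j} \varepsilon_{k_0 + dj}$ is a polynomial on $\zz$. Then $(g, g')$ is $\T$-invariant.
\end{lemma}

\begin{proof}
Multiplication by $1 + (-1)^r q^d$ lowers the degrees of these polynomials. So some power $h$ of it satisfies $hg = hg'$. This series is bounded in both directions, hence is a Laurent polynomial.
\end{proof}

\subsection{The Lagrangian cone} \label{s:cone}

Let $V$ be a smooth Deligne--Mumford stack with projective coarse space. Let $H(V)$ be its orbifold cohomology, with dual bases $e_i$, $e^i$ \cite{AGV}. We write $\corr{\cdots}_{\bt}$ for the sum of the invariants with $n$ additional insertions $\bt(-\psi)$, over all $n$ and all curve classes, weighted by $1/n!$ and the Novikov variables. Here $\psi$ is the cotangent class of the coarse curve. The fundamental solution
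\[
M_\tau \alpha = \alpha + \sum_i \corr{\tfrac{e_i}{z - \psi}, \alpha}_\tau\, e^i, \qquad \tau \in H(V),
\]
satisfies the standard identities
\begin{equation} \label{e:qde}
z\partial_\delta M_\tau = M_\tau \circ (\delta *_\tau), \quad
(z\vartheta_\omega + \omega) M_\tau = M_\tau \circ (\omega *_\tau), \quad
M_\tau^\dagger M_\tau = 1.
\end{equation}
Here $\omega$ is a divisor class, $\vartheta_\omega$ multiplies the Novikov variable of $\beta$ by $\omega \cdot \beta$, and $\dagger$ is the adjoint followed by $z \mapsto -z$. The identities also hold equivariantly.

Let the ground ring be a complete local ring whose maximal ideal contains the Novikov variables. The \emph{cone} $\cL$ consists of the points
\begin{equation} \label{e:cone}
\bff = z + \bt(z) + \sum_i \corr{\tfrac{e_i}{z - \psi}}_{\bt}\, e^i,
\end{equation}
where the \emph{input} $\bt(z) \in H(V)[z]$ has coefficients in the maximal ideal. Polynomials in $z$ are understood in the completed sense. We use two theorems about $\cL$.

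\begin{thm}[{\cite{Gi}, \cite[Appendix~B]{CCIT}}] \label{t:cone}
The tangent space to $\cL$ at $\bff$ is $M_\sigma H(V)[z]$, where $\sigma = \sum_i \corr{1, e_i}_{\bt}\, e^i$. It contains $\bff/z$.
\end{thm}

Note that $\sigma = 0$ when $\bt = 0$. The following consequence is also standard \cite{CG, CCIT}.

\begin{cor} \label{c:flow}
Let $\bff(w)$ be a formal family of points of $\cL$, and let $h(\xi) \in \epsilon\,\qq[\xi][\![\epsilon]\!]$, with $\epsilon$ a formal variable. Then $\exp(h(z\partial_w)/z)\,\bff$ is again a family on $\cL$.
\end{cor}

\begin{proof}
By \eqref{e:qde}, the operator $z\partial_w$ preserves families of tangent vectors. So the vector field $\bff \mapsto h(z\partial_w)(\bff/z)$ is tangent to the space of families on $\cL$, and its flow preserves that space.
\end{proof}

Let $L$ be a line bundle on the coarse space of $V$. Let $\bc(\nu) = \exp \sum_{k \ge 0} s_k \nu^k/k!$, where the $s_k$ lie in the maximal ideal and tend to zero. Twist the virtual classes by the multiplicative class $\bc(R\Gamma(L))$, where $R\Gamma$ is taken along the curves, and twist the pairing by $\bc(L)$. Then \eqref{e:cone} defines a cone $\cL^{\bc}$.

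\begin{thm}[{Quantum Riemann--Roch \cite{CG, Ts}, see \cite[\S4]{CCIT}}] \label{t:qrr}
We have $\cL^{\bc} = \Delta(L)\,\cL$, where, in terms of Bernoulli polynomials,
\[
\log \Delta(\nu) = -\sum_{k \ge 0} s_k z^k\, \frac{B_{k+1}(1 + \nu/z) - B_{k+1}(1)}{(k+1)!}.
\]
\end{thm}

We have normalized $\Delta(0) = 1$ by a scalar series in $z$, which preserves $\cL$. All we need is that the coefficients of $\Delta$ are polynomial in $\nu$, and that
\begin{equation} \label{e:delta}
\Delta(mz) = \bc(z)^{-1}\bc(2z)^{-1} \cdots \bc(mz)^{-1} \quad\text{for integers } m \ge 0.
\end{equation}

\subsection{Relative invariants and root stacks}

Let $X_\rho$ be the $\rho$-th root stack of $X$ along a smooth divisor $D$. Then $H(X_\rho)$ is the sum of $H^*(X)$ and $\rho - 1$ copies of $H^*(D)$, of ages $1/\rho, \dots, (\rho - 1)/\rho$.

\begin{thm}[\cite{ACW}] \label{t:acw}
Fix $\beta$ and contact orders $k_i \ge 0$ with sum $D \cdot \beta$. For $\rho$ sufficiently large and divisible, the primary and ancestor invariants of $(X, D)$ equal those of $X_\rho$ with the $i$-th insertion in the sector of age $k_i/\rho$. The choice of $\rho$ depends only on a bound for $|D \cdot \Sigma|$, where $\Sigma$ runs over the subcurves of stable maps of class $\beta$.
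\end{thm}

Indeed, \cite[\S2.2]{ACW} gives one virtual class which pushes forward to the virtual classes of both theories, compatibly with the underlying stable maps to $X$. This covers ancestors. The requirement on $\rho$ is made explicit in \cite[\S4.2]{ACW}: the $\rho$-th root of $\oo(D)$ must have degree in $(-\frac12, \frac12)$ on subcurves.

\section{The master space} \label{s:2}

In this section we construct $W$ and lift cohomology classes to it.

\subsection{Construction}

Consider the projective variety
\[
|W| = \Proj_{\bar X} \bigoplus_{m \ge 0}\ \bigoplus_{|k| \le m} \pi_* L^k,
\]
graded by $m$. The grading by $k$ gives an action of $T = \cc^*$. Over $\bar X \setminus S$, this is the $\bp^1$ bundle $\bp(L \oplus \oo)$.

In the chart \eqref{e:local}, $\pi_* L^k$ is generated by the monomials in $u, v$ of weight $dk$. In degree $m$, multiply each of them by $a^{m-k} b^{m+k}$, for new variables $a, b$. This identifies $|W|$, up to the factor $\cc^{\dim S}$, with the quotient of
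\[
\{(u, v, a, b) : (a, b) \ne 0,\ (u, a) \ne 0,\ (v, b) \ne 0\}
\]
by the action $(g_1 u,\, g_1^{-1} v,\, g_1^d g_2 a,\, g_2 b)$ of $(\cc^*)^2$. The stabilizers are trivial except along $u = v = 0$, where they are cyclic of order $d$.

Let $W$ be the canonical smooth Deligne--Mumford stack with coarse space $|W|$ \cite[\S4.1]{FMN}. Its charts are the quotient stacks just described, and $T$ acts on it by scaling $a$. A stack is needed because $X$ may have no line bundle with $d = 1$. The following facts are read off from the charts.
\begin{itemize}
\item The fixed locus consists of the disjoint divisors $X = \{a = 0\}$ and $X' = \{b = 0\}$, and the gerbe $\cS = \{u = v = 0\}$ over $S$.
\item With $\lambda$ the equivariant parameter, the normal bundles of $X$ and $X'$ have classes
\[
\mu = \lambda + L, \qquad \mu' = -\lambda - L'.
\]
\item The element $\theta^d \in T$ acts as $(u, v) \mapsto (\theta^{-1} u, \theta v)$. So the $d$-fold cover of $T$ acts trivially on $\cS$. The normal bundle of $\cS$ is $N_+ \oplus N_-$, where $N_\pm$ has weight $\pm\lambda/d$ and rank $r + 1$.
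\item $X + X'$ is ample over $\bar X$, and $-K_W = X + X' - K_{\bar X}$.
\end{itemize}

\subsection{Lifting cohomology classes}

\begin{lemma} \label{l:lift}
There is a degree preserving linear map $H^*(X) \to H^*_T(W)$, $\gamma \mapsto \hat\gamma$, with $\hat 1 = 1$ and
\[
\hat\gamma|_X = \gamma, \qquad \hat\gamma|_{X'} = \T\gamma, \qquad \deg_\lambda \hat\gamma|_{\cS} \le r.
\]
\end{lemma}

\begin{proof}
The $T$-invariant rational map $W \dashrightarrow X$ is resolved by the blow-up $\tilde W$ of $W$ along $\{u = 0\}$. Define $\hat\gamma$ by pulling $\gamma$ back to $\tilde W$ and pushing it forward to $W$.

The blow-up is an isomorphism near $X$. The total space of $L'^{-1}$ is an open neighborhood of $X'$, and over it the blow-up is the pullback of $\phi': Y \to X'$. This gives the first two formulas.

The preimage of $\cS$ in $\tilde W$ is a $\bp^r$ bundle over $\cS$, fixed by $T$, of codimension $r + 2$. Since $\cS$ has codimension $2r + 2$, the excess bundle has rank $r$. By the excess intersection formula, $\lambda$ enters $\hat\gamma|_{\cS}$ only through the Euler class of this bundle.
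\end{proof}

The next statement is known from \cite{LLW}. The proof below is the model for Section~\ref{s:4}.

\begin{cor} \label{c:isom}
$\T$ is an isomorphism which preserves the Poincar\'e pairing.
\end{cor}

\begin{proof}
Apply localization to the polynomial $\int_W \hat\gamma\hat\delta$, and take the coefficient of $\lambda^{-1}$. Since $\cS$ contributes $O(\lambda^{-2})$, we get $(\gamma, \delta) - (\T\gamma, \T\delta) = 0$. So $\T$ is injective. By symmetry the two spaces have the same dimension.
\end{proof}

Both proofs apply also to an adapted divisor $D$ and its preimage in $W$, since these have the same local form.

\emph{From now on we fix $\rho \ge 1$ and replace $X$, $X'$, $W$ and $\cS$ by their $\rho$-th root stacks along the pullback of $\bar D$, keeping the same notations.} For the absolute theory, take $\rho = 1$. The maps $\T$ and $\gamma \mapsto \hat\gamma$ are defined sector by sector, and the two results above remain true. We identify $H := H(X)$ with $H(X')$ by $\T$. Let $t = \sum t_i e_i$ be the general element of $H$.

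\subsection{Novikov variables}

Choose an ample line bundle $A$ on $\bar X$ such that $\omega := A + X + X'$ is ample on $|W|$. To a curve class $\beta$ on $W$ we assign the Novikov variable
\begin{equation} \label{e:novW}
Q^{\bar\beta} p^{(X + X') \cdot \beta}.
\end{equation}
Let $\sM$ be the monoid generated by these monomials for $\beta$ effective, by the $Q^{\bar\beta}$ for $\bar\beta$ effective, and by the $t_i$. Define the \emph{order} by
\[
\ord Q^{\bar\beta} = A \cdot \bar\beta, \qquad \ord p = \ord t_i = 1, \qquad \ord q = 0.
\]
Thus \eqref{e:novW} has order $\omega \cdot \beta$. There are finitely many monomials in $\sM$ of each order, and only $1$ has order zero. We write $R[\![\sM]\!]$ for the power series in these monomials over a ring $R$.

There is also the usual \emph{degree}: $z$, $\lambda$ and $p$ have degree $1$, $q$ has degree $0$, $\deg t_i = 1 - \deg e_i$, and $\deg Q^{\bar\beta} = c_1(X) \cdot \bar\beta$. The fundamental solutions of $W$, $X$ and $X'$ are homogeneous of degree zero. By ampleness, the degree of $\sm \in \sM$ and the exponent of $p$ in $\sm$ are bounded in absolute value by a constant times $\ord \sm$.

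\section{Invariants of $X$ in terms of those of the master space} \label{s:3}

In this section we pass from the equivariant fundamental solution $M^W$ of $W$, taken at $\tau = \hat t$, to the fundamental solution $M^X$ of $X$.

\subsection{Expansion in falling factorials}

We compute $(M^W\alpha)|_X$, for $\alpha \in H_T(W)$, by virtual localization \cite{GP, CKL}. A fixed stable map consists of curves in the fixed locus and of \emph{edges}, which are covers of orbit closures branched at most at the two ends. The first marked point, which carries $1/(z - \psi)$, must map to $X$. There are two cases.
\begin{itemize}
\item[(a)] It is the end of an edge which meets $X$ with multiplicity $c \ge 1$. Then $\psi = -\mu/c$. The Novikov variable of the edge is $p^c$ if its other end is in $\cS$, and $p^{2c}$ if its other end is in $X'$.
\item[(b)] It lies on a component mapped into $X$. Then $\psi$ is nilpotent.
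\end{itemize}

For all integers $i, j$ we use the convention $\prod_{c=i}^j = \prod_{c \le j} / \prod_{c < i}$. Put
\[
[\mu]_m = \prod_{c=0}^{m-1} (\mu - cz), \quad\text{so that}\quad [\mu]_{-m} = \frac{1}{(\mu + z) \cdots (\mu + mz)} \quad\text{for } m > 0.
\]

\begin{lemma} \label{l:newton}
There is a unique expansion
\[
(M^W\alpha)|_X = \sum_{m \in \zz} I_m(\alpha)\, [\mu]_m, \qquad I_m(\alpha) \in H[z^{\pm 1}][\![\sM]\!],
\]
in which each monomial of $\sM$ occurs for finitely many $m$. For $c > 0$, the series $I_{-c}(\alpha)$ is divisible by $p^c$.
\end{lemma}

\begin{proof}
Fix $\sm \in \sM$, and let $p^c$ be the highest power of $p$ dividing it in $\sM$. Let $g$ be the coefficient of $\sm$ in $(M^W\alpha)|_X$, multiplied by $(\mu + z) \cdots (\mu + cz)$. By (a) and (b), $g$ lies in $H[\lambda^{\pm 1}, z^{\pm 1}]$. The moduli spaces are proper, so the expansion of $g$ in $1/z$ has no negative powers of $\lambda$. Hence $g$ is a polynomial in $\mu$. Expand it in the basis $[\mu + cz]_j$, $j \ge 0$, and use $[\mu]_{-c}[\mu + cz]_j = [\mu]_{j-c}$. Uniqueness holds because $[\mu]_m$ has leading term $\lambda^m$.
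\end{proof}

We can therefore define
\begin{equation} \label{e:Phi}
\Phi\alpha = e^{x/z} \sum_{m \in \zz} I_m(\alpha)\, x^m, \qquad x := p/q,
\end{equation}
and extend $\Phi$ linearly over $\qq[\![\sM]\!]$. The map $\Phi$ is homogeneous of degree zero. By this and the lemma, $\Phi\alpha$ has coefficients in $\qq(\!(q)\!)[z^{\pm 1}][\![\sM]\!]$.

Let $\vartheta$ be the derivation which multiplies each monomial by its order, so that $\vartheta x = x$. We have $\omega|_X = A + \mu$ and $\mu[\mu]_m = [\mu]_{m+1} + mz[\mu]_m$. Hence \eqref{e:qde} for $W$ gives
\begin{equation} \label{e:dPhi}
z\partial_\delta \Phi\alpha = \Phi(\hat\delta * \alpha), \qquad
(z\vartheta + A)\Phi\alpha = \Phi\big((\omega + \hat t) * \alpha\big),
\end{equation}
for $\delta \in H$ and $\alpha \in H_T(W)$, where $*$ is the quantum product of $W$.

\begin{lemma} \label{l:zero}
The part of $\Phi\hat\gamma$ of order zero is $\gamma + O(z^{-1})$. For $\gamma = 1$ it is $1 + O(z^{-2})$.
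\end{lemma}

\begin{proof}
This part is $\gamma + \sum_{c > 0} \eta_c q^c$, where $\eta_c$ is the coefficient of $p^c$ in $I_{-c}(\hat\gamma)$. Take $\sm = p^c$ in the previous proof. Then $\eta_c$ is the value of $g$ at $\mu = -cz$, so only maps of type (a) with multiplicity $c$ contribute to it. Their total order is $c$. Hence such a map is a single edge from $Z$ to $\cS$, with $\hat\gamma$ inserted at $\cS$.

Write $\hat\gamma|_{\cS} = \sum_{j \le r} \lambda^j \gamma_j$, and let $i: Z \to X$ be the inclusion. By the projection formula, $\eta_c = \sum_j i_*(\gamma_j \theta_j)$ for some $\theta_j \in H^*(Z)[z^{\pm 1}]$. The contribution of each fixed locus is homogeneous, and $Z$ has codimension $r + 1$. So $\theta_j$ has degree $j - r - 1$, which forces $\theta_j = O(z^{j - r - 1})$. This proves both claims, since $r \ge 1$.

If $\gamma$ lies in a twisted sector, then $\eta_c$ lies in the same sector, because the edge is contracted in $\bar X$. The argument then applies with $Z \cap D \subset D$ in place of $Z \subset X$.
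\end{proof}

\subsection{Comparison with the fundamental solution of $X$}

\begin{prop} \label{p:cone}
There are an element $\sigma$ of $H$ and an endomorphism $P$ of $H$, with coefficients in $\qq(\!(q)\!)[\![\sM]\!]$ and $\qq(\!(q)\!)[z][\![\sM]\!]$ respectively, such that
\[
\Phi\hat\gamma = M^X_\sigma P\gamma \quad\text{for all } \gamma \in H.
\]
At order zero, $\sigma = 0$ and $P = 1$.
\end{prop}

\begin{proof}
Put $J = (zM^W 1)|_X$ and $I = z\sum_m I_m(1) x^m$. The main point is that $I$ lies on the cone $\cL$ of $X$.

We regard $x$ as an independent variable, so that $q = p/x$. We substitute $\lambda = x(1 + w)$ and expand in $w$ and $x^{-1}$. The ground ring is the ring of power series in $w$, $x^{-1}$ and the monomials $x^{K \ord \sm}\sm$, $\sm \in \sM$, for a fixed large integer $K$. Its maximal ideal contains the Novikov variables \eqref{e:nov} of $X$. By homogeneity, it also contains the coefficients of the input $\bt$ defined next.

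\emph{Step 1: $J$ lies on a twisted cone.} By the string equation, $zM^W 1$ is the point \eqref{e:cone} for $W$ with input $\hat t$. Localize this expression, and let $\bt(z)$ be $t$ plus the contribution of type (a) to $J$.

In a map of type (b), consider the maximal connected subcurve in $X$ through the first marked point. Its deformations normal to $X$ contribute $e_T(R\Gamma(L))^{-1}$. Each of its other marked points carries the insertion $t$. At each node where it meets the rest of the curve, a map of type (a) is attached, and smoothing the node gives $1/(\mu/c - \psi)$ in place of $1/(\mu/c + z)$. Together these amount to insertions of $\bt(-\psi)$.

Put $\bc(\nu) = x/(\lambda + \nu)$. In class $\beta$ we have $e_T(R\Gamma(L))^{-1} = x^{-1 - L \cdot \beta}\, \bc(R\Gamma(L))$. The factor $x^{-L \cdot \beta}$ turns \eqref{e:novW} into \eqref{e:nov}. The factor $x^{-1}$, with the factor $\mu$ from the restriction to $X$, turns $e^i$ into the dual basis for the twisted pairing. Thus $J \in \cL^{\bc}$. By Theorem~\ref{t:qrr},
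\[
J(\lambda) = \Delta(\lambda, L)\, \bff(\lambda)
\]
for a family $\bff$ on $\cL$. Here we display the dependence of $\Delta$ on $\lambda$.

\emph{Step 2: removing the twist.} Since $\partial_\lambda = x^{-1}\partial_w$, we can define
\[
\E(g) = \exp\Big(\frac{x}{z}\big(e^{z\partial_\lambda} - 1 - z\partial_\lambda\big)\Big)\, g(\lambda)\, \Big|_{\lambda = x}.
\]
By Corollary~\ref{c:flow} with $\epsilon = x^{-1}$, the point $\E(\bff)$ lies on $\cL$. We claim that it equals $I$.

Commuting $\lambda$ past the exponential gives $\E(\lambda g(\lambda)) = x\,\E(g(\lambda + z))$. (This is the Stein--Chen identity for a Poisson distribution.) By iteration,
\begin{equation} \label{e:stein}
\E\big([\lambda]_m\, g(\lambda - mz)\big) = x^m\, \E(g), \qquad m \in \zz.
\end{equation}
In particular $\E([\lambda]_m) = x^m$, and so $I = \E(J(\lambda - L))$. It remains to prove
\[
\E\big(\Delta(\lambda - \nu, \nu)\, \bff(\lambda - \nu)\big) = \E(\bff)
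\]
for $\nu = L$. Each coefficient on the left is a polynomial in $\nu$, so it suffices to take $\nu = mz$ with $m \ge 0$ an integer. Then $\Delta(\lambda - mz, mz) = x^{-m}[\lambda]_m$ by \eqref{e:delta}, and the identity is \eqref{e:stein}.

\emph{Step 3: the tangent space.} The derivative $\partial_\gamma I = e^{-x/z}\Phi\hat\gamma$ is tangent to $\cL$ at $I$. By Theorem~\ref{t:cone} it equals $M^X_{\sigma_1} P\gamma$, where $P$ has no negative powers of $z$.

By Lemmas~\ref{l:newton} and~\ref{l:zero}, the input of $I$ involves only monomials $q^k\sm$ with $1 \ne \sm \in \sM$ and $k \ge -\ord\sm$. By the formula in Theorem~\ref{t:cone}, the same is true of $\sigma_1$. So we may read the equality over $\qq(\!(q)\!)[\![\sM]\!]$. By homogeneity, the coefficient of each $\sm$ in $P$ has bounded degree in $z$.

Put $\sigma = \sigma_1 + x$, so that $M^X_\sigma = e^{x/z} M^X_{\sigma_1}$. At order zero, Lemma~\ref{l:zero} gives $P = 1 + O(z^{-1})$, hence $P = 1$.
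\end{proof}

Everything in this section applies to $X'$, with $\mu'$, $x' := pq$ and $\qq(\!(q^{-1})\!)$ in place of $\mu$, $x$ and $\qq(\!(q)\!)$. We obtain $I'_m$, $\Phi'$, $\sigma'$ and $P'$. The Novikov variables of $X'$ come out as $Q^{\bar\beta}(p/x')^{-L' \cdot \beta}$, in agreement with \eqref{e:nov}.

\section{$\T$-invariance of the pairing} \label{s:4}
\setcounter{subsection}{1}

In this section we compare the two sides. This is the only source of analytic continuation in the proof.

\begin{prop} \label{p:pair}
For $\alpha_0, \alpha_\infty \in H_T(W)$, the two series
\[
g = \big(\Phi\alpha_0|_{z \mapsto -z},\ \Phi\alpha_\infty\big)^X, \qquad
g' = \big(\Phi'\alpha_0|_{z \mapsto -z},\ \Phi'\alpha_\infty\big)^{X'}
\]
form an $\T$-invariant pair.
\end{prop}

\begin{proof}
For $k \in \zz$, let $W_k \to \bp^1$ be the bundle with fiber $W$ associated with $\oo(k)$ by the action of $T$. Its divisors $X \times \bp^1$ and $X' \times \bp^1$ have normal bundles $L \boxtimes \oo(k)$ and $L'^{-1} \boxtimes \oo(-k)$. We use these divisors to define Novikov variables as in \eqref{e:novW}.

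Let a second $\cc^*$ rotate $\bp^1$, with tangent weight $z$ at $\infty$. Lift it so that it acts trivially on the fiber over $0$. Then $T \times \cc^*$ acts on the fibers over $0$ and $\infty$ through $T$, with parameters $\lambda$ and $\lambda + kz$. Let $\iota_0$ and $\iota_\infty$ be the inclusions of these fibers. The class $\tau = z^{-1}(\iota_{\infty *}\hat t - \iota_{0 *}\hat t)$ restricts to $\hat t$ on both.

Let $\mathcal Z_k$ be the part of the equivariant series
\[
\corr{\iota_{0 *}\alpha_0,\ \iota_{\infty *}\alpha_\infty}^{W_k}_\tau
\]
which has degree one over $\bp^1$. By properness, its coefficients lie in $\qq[\lambda, z^{\pm 1}]$. Write $\Res$ for the coefficient of $\lambda^{-1}$ in the expansion at $\lambda = \infty$. Then
\begin{equation} \label{e:res}
\sum_{k \in \zz} q^{-k} \Res \mathcal Z_k = 0.
\end{equation}

We evaluate \eqref{e:res} by localization. A fixed map has one horizontal component, which is constant with value in $X$, $X'$ or $S$. To it are attached $T$-fixed trees, possibly empty, in the fibers over $0$ and $\infty$.

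\emph{The contribution of $X$.} Smoothing the two nodes gives $1/(-z - \psi)$ and $1/(z - \psi)$. So the sums over the two trees are the localization expressions for $(M^W\alpha_0)|_X$ at $(\lambda, -z)$ and for $(M^W\alpha_\infty)|_X$ at $(\lambda + kz, z)$. The horizontal component has Novikov variable $p^k$, and the cohomology of the normal bundle of $X$ along it has Euler class $\prod_{c=0}^k (\mu + cz)$. The contribution to $\mathcal Z_k$ is therefore
\[
p^k \bigg( (M^W\alpha_0)|_X(\lambda, -z),\ \frac{(M^W\alpha_\infty)|_X(\lambda + kz, z)}{\prod_{c=0}^k (\mu + cz)} \bigg)^X.
\]
For $\rho > 1$, gluing at twisted nodes produces the orbifold pairing as usual. The Euler class is unchanged, because $L$ comes from the coarse space.

Now insert the expansions of Lemma~\ref{l:newton}. The term with $I_i(\alpha_0)$ and $I_j(\alpha_\infty)$ carries the factor
\[
\frac{\prod_{c=0}^{i-1} (\mu + cz) \prod_{c=k-j+1}^{k} (\mu + cz)}{\prod_{c=0}^{k} (\mu + cz)} = \prod_{c=i}^{k-j} (\mu + cz)^{-1}.
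\]
Its residue is $1$ if $i + j = k$, and $0$ otherwise. We have $q^{-k}p^k = x^k$, and the exponentials in \eqref{e:Phi} cancel in $g$. So $X$ contributes exactly $g$ to \eqref{e:res}.

\emph{The contribution of $X'$.} The computation is the same with $\mu'$ and $-k$. Since $q^{-k}p^{-k} = x'^{-k}$ and $\Res (1/\mu') = -1$, the result is $-g'$.

\emph{The contribution of $S$.} Fix $k_0$ and let $k = k_0 + dj$. Then $W_k$ is the twist of $W_{k_0}$ by $\oo(j \cdot \infty)$ under the $d$-fold cover of $T$, which acts trivially on $\cS$. Hence the fixed loci in question, their virtual classes and their Novikov variables do not depend on $j$. Finitely many of them contribute to each monomial of $\sM$.

The integrands depend on $j$ in two ways. First, the factors coming from the fiber over $\infty$ involve $\lambda + kz$ in place of $\lambda$. When they are expanded at $\lambda = \infty$, each coefficient is a polynomial in $j$.

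Second, along the horizontal component the bundles $N_\pm$ are tensored with $\oo(\pm j \cdot \infty)$. For $j = 0$, push them forward to the coarse $\bp^1$, and let $\nu^\pm_0, \dots, \nu^\pm_r$ be the equivariant Chern roots of the fibers at $\infty$. Thus $\nu^\pm_i \mp \lambda/d$ does not involve $\lambda$. The twist multiplies the integrand by
\[
\prod_{i=0}^r \prod_{c=1}^j \frac{\nu^-_i - (c - 1)z}{\nu^+_i + cz}.
\]
Because $N_+$ and $N_-$ have the same rank, this is $(-1)^{(r+1)j}$ times a series $1 + O(\lambda^{-1})$. Each coefficient of the logarithm of that series is a sum $\sum_{c=1}^j$ of a polynomial in $c$, hence a polynomial in $j \in \zz$.

So the coefficient of each monomial in the residue is $(-1)^{(r+1)j}$ times a polynomial in $j$. By \eqref{e:res}, the difference $g - g'$ satisfies the hypothesis of Lemma~\ref{l:quasi}.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{t:main}} \label{s:5}

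\subsection{The pairing determines the quantum product} \label{s:birk}

We treat an object on $X$ and its counterpart on $X'$ as one object over $\cK$. In this sense, let $\Psi$ be the matrix of $\gamma \mapsto \Phi\hat\gamma$. By Proposition~\ref{p:cone},
\[
\Psi = M_\sigma P.
\]

Let $\nabla$ be either $z\vartheta + A$ or $z\partial_\delta$ with $\delta \in H$. By Proposition~\ref{p:pair} and \eqref{e:dPhi}, the matrices $\Psi^\dagger\Psi$ and $\Psi^\dagger\nabla\Psi$ are $\T$-invariant. The first equals $P^\dagger P$, which is $1$ at order zero. So its inverse is $\T$-invariant, and therefore so is
\[
\Psi^{-1}\nabla\Psi = (\Psi^\dagger\Psi)^{-1}\, \Psi^\dagger\nabla\Psi.
\]

\begin{lemma}
$P$ and $\sigma$ are $\T$-invariant.
\end{lemma}

\begin{proof}
Let $G = \Psi^{-1}(z\vartheta + A)\Psi$, and let $C$ be the operator $(\vartheta\sigma + A)*_\sigma$, which does not involve $z$. By \eqref{e:qde},
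\[
z\vartheta P + CP = PG.
\]
Denote the parts of order $m$ by a subscript. We have $P_0 = 1$ and $C_0 = G_0$. For $m \ge 1$,
\[
mzP_m + [C_0, P_m] + C_m = G_m + \sum_{0 < i < m} (P_i G_{m-i} - C_{m-i} P_i).
\]
By induction on $m$, the right side is $\T$-invariant. Write $P_m$ as a finite sum $\sum_{j \ge 0} P_{m,j} z^j$. The coefficient of $z^{j+1}$ on the left is $mP_{m,j} + [C_0, P_{m,j+1}]$. By descending induction on $j$, every $P_{m,j}$ is $\T$-invariant. The coefficient of $z^0$ then shows that $C_m$ is $\T$-invariant. Finally $m\sigma_m = C_m 1$.
\end{proof}

Now let $G_\delta = \Psi^{-1} z\partial_\delta\Psi$. By \eqref{e:qde} again,
\begin{equation} \label{e:prod}
z\partial_\delta P + (\partial_\delta\sigma) *_\sigma P = PG_\delta.
\end{equation}
Hence the operator $(\partial_\delta\sigma)*_\sigma$ is $\T$-invariant for every $\delta \in H$.

By \eqref{e:dPhi} we have $G_\delta 1 = \delta$. Apply \eqref{e:prod} to $1$ and set $z = 0$. This gives $\partial_\delta\sigma = \delta$ at order zero. So the vectors $\partial_{e_i}\sigma$ form an $\T$-invariant frame, and the product $*_\sigma$ is $\T$-invariant. Moreover, the substitution $t \mapsto \sigma$ is an automorphism of both $\cK[\![\sM]\!]$ and $\cR[\![\sM]\!]$. Undoing it, we find that the big quantum product $*_t$ is $\T$-invariant.

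Its coefficients are the primary generating functions with $n \ge 3$ insertions and fixed $\bar\beta$. They are thus $\T$-invariant for every $\rho$. The case $\rho = 1$ is the first assertion of Theorem~\ref{t:main}.

\subsection{Ancestors and relative invariants}

A monomial in the cotangent classes on $\overline{\mathcal M}_{0,n}$ is a linear combination of classes of strata. By the splitting axiom, an ancestor generating function with fixed $\bar\beta$ is then a finite sum of products of primary ones. Each factor has at least three insertions, and the factors are contracted by the pairing. Since $\T$ preserves the pairing and $\cR$ is a ring, the ancestors are $\T$-invariant for every $\rho$.

Finally, fix $\bar\beta$ and the contact orders. Since $D$ is the pullback of $\bar D$ and $A$ is ample on $\bar X$, there is a constant $\kappa$ with $|D \cdot \Sigma| \le \kappa\, A \cdot \Sigma$ for all curves $\Sigma$ in $X$, and likewise in $X'$. On the subcurves of any stable map whose class lies over $\bar\beta$, this gives the uniform bound $\kappa\, A \cdot \bar\beta$. So a single $\rho$ works in Theorem~\ref{t:acw} for all these classes, on both sides of the flop. For this $\rho$, the relative primary and ancestor generating functions equal those of the root stacks, which are $\T$-invariant. This completes the proof of Theorem~\ref{t:main}. \qed

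\end{document}
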